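\documentclass[onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,bm}

\newtheorem{theorem}{\underline{Theorem}}[section]
\newtheorem{proposition}{\underline{Proposition}}[section]
\newcommand{\mv}[1]{\bm{#1}}

\title{A Scaling Proof of Global Convergence for Multi-Antenna Wireless Powered Communication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a wireless powered communication network (WPCN), the energy beams sent in the downlink (DL) determine how much power each user can spend in the uplink (UL). Liu, Zhang, and Chua cast max-min throughput design for a multi-antenna WPCN as a non-convex spectral radius minimization. Their main theorem says that alternating between the DL and UL designs reaches the global optimum. In this paper, we give a short proof of that theorem. First, we scale the current UL powers by the largest common factor that keeps them below an optimal power vector. Then, we apply one identity twice: it shows that the factor is large, and that the scaled powers close a fixed fraction of the optimality gap with the receivers left unchanged. No Perron--Frobenius theory, linear or nonlinear, and no duality or convexity is used. The same argument gives an explicit geometric rate, an error bound for the stopping rule, and convergence of the powers and receivers.
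\end{abstract}

\section{Introduction}

Radio frequency energy transfer lets terminals communicate without a power supply of their own. In a wireless powered communication network (WPCN), an access point (AP) charges its users in the downlink (DL), and the users spend this energy on data transmission in the uplink (UL). When the AP has several antennas, its energy beams, its receive beams, and the users' powers are coupled, and their joint design is non-convex.

This design problem was solved by Liu, Zhang, and Chua \cite{LZC}. For each DL-UL time split, they expressed the max-min signal-to-interference-plus-noise ratio (SINR) through the spectral radii of certain non-negative matrices. Building on \cite{SB04}, \cite{ZLX08}, they minimized the largest of these radii over the energy beams and the receive beams in turn. Their main result \cite[Theorem 4.2]{LZC} is that this iteration converges to the global optimum. Its proof uses the Collatz--Wielandt formula to write the optimal value as five nested optimizations. It bounds this expression with a test vector and evaluates the bound by the subinvariance theorem for irreducible matrices. The argument is made at a fixed point of the iteration, and it gives no rate.

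We know of no later proof of this theorem, but related problems have been treated with other tools. An alternation between receivers and powers in cell-free networks was analyzed through UL-DL duality in \cite{Bashar18}. Standard interference functions \cite{Yates95} and nonlinear Perron--Frobenius theory characterize max-min optima under general monotone constraints by a conditional eigenvalue problem \cite{Nuzman07}, \cite{Hong14}, \cite{Miretti23}. This characterization leads to short derivations of spectral radius formulas \cite{Miretti22}, \cite{Jaya25}, and it could also be used to identify the fixed points of the algorithm in \cite{LZC}. That route imports a nonlinear eigenvalue theorem. It also needs a further argument for convergence, since the convergence theorem of \cite{Nuzman07} concerns a different, normalized fixed-point iteration.

In this paper, we instead compare each iterate directly with an optimal solution. If $\rho^{(n)}$ is the objective value after $n$ iterations and $\rho^\ast$ is the optimal value, we show in two steps that
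\begin{align*}
\rho^{(n+1)}\leq(1-c)\rho^{(n)}+c\rho^\ast
\end{align*}
for an explicit constant $c>0$. Convergence and global optimality both follow from this inequality. The first step looks at the user with the smallest ratio between two power vectors. This is the classical device for proving uniqueness in power control \cite{Yates95}, and \cite[Appendix A]{LZC} also uses it for that purpose. The second step turns the ratio into a guaranteed gain for the DL update. It quantifies the observation, made near the end of \cite[Appendix C]{LZC}, that slack in all energy constraints permits an improvement. Our contribution is to join these two steps, which removes the matrix theory and the analysis of fixed points. For completeness, we also give elementary proofs of the two reformulations in terms of which the algorithm is stated.

Sections \ref{sec:model} and \ref{sec:problem} recall the model and the problem. Section \ref{sec:optimal} states the algorithm and the results. Section \ref{sec:example} works through a two-user example, and Section \ref{sec:conclusion} closes the paper. Proofs are collected in the Appendix, with the main one in Appendix \ref{app:main}.

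{\it Notation}: The symbols $(\cdot)^T$, $(\cdot)^H$, ${\rm Tr}(\cdot)$, and $\rho(\cdot)$ stand for transpose, conjugate transpose, trace, and spectral radius. We write $\mv{e}_k$ for the $k$th coordinate vector, $\|\cdot\|$ for the Euclidean norm, and $\mv{S}\succeq\mv{0}$ for positive semi-definiteness. For vectors, the modulus $|\mv{x}|$ and the relations $\leq$ and $<$ are taken in every entry.

\section{System Model}\label{sec:model}

We use the model of \cite{LZC}. An AP with $M$ antennas serves $K$ single-antenna users. User $k$ has DL channel $\mv{g}_k\in\mathbb{C}^M$ and UL channel $\mv{h}_k\in\mathbb{C}^M$. All channels are nonzero, as otherwise the max-min throughput is zero.

During a fraction $\tau\in(0,1)$ of each block, the AP sends at most $M$ energy beams. After padding with zero beams, these form an element $\mv{V}=\{\mv{v}_1,\ldots,\mv{v}_M\}$ of the compact set $\mathcal{V}=\{\mv{V}:\sum_i\|\mv{v}_i\|^2\leq P_{\rm sum}\}$. With harvesting efficiency $\epsilon\in(0,1]$, the UL power budget of user $k$ is
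\begin{align}\label{eq:budget}
\bar{P}_k(\mv{V})=\frac{\epsilon\tau}{1-\tau}\sum_{i}|\mv{g}_k^H\mv{v}_i|^2 .
\end{align}
We write $\bar{\mv{P}}(\mv{V})$ for the vector of budgets.

In the rest of the block, the users transmit with powers $\mv{0}\leq\mv{p}\leq\bar{\mv{P}}(\mv{V})$, and the AP applies receivers $\mv{W}=\{\mv{w}_1,\ldots,\mv{w}_K\}$. Scaling a receiver has no effect, so all receivers are taken to have unit norm. With noise power $\sigma^2>0$, the SINR of user $k$ under receiver $\mv{w}$ is
\begin{align}\label{eq:sinr}
\gamma_k(\mv{p},\mv{w})=\frac{p_k|\mv{w}^H\mv{h}_k|^2}{\sum_{j\neq k}p_j|\mv{w}^H\mv{h}_j|^2+\sigma^2}.
\end{align}
Put $\mv{R}(\mv{p})=\sigma^2\mv{I}+\sum_jp_j\mv{h}_j\mv{h}_j^H$, so that $\gamma_k/(1+\gamma_k)=p_k|\mv{w}^H\mv{h}_k|^2/(\mv{w}^H\mv{R}(\mv{p})\mv{w})$. For $p_k>0$, the Cauchy--Schwarz inequality shows that (\ref{eq:sinr}) is maximized exactly when $\mv{w}$ is parallel to $\mv{R}(\mv{p})^{-1}\mv{h}_k$. This is the minimum-mean-square-error (MMSE) receiver.

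Multiplying all powers by $t>0$ has the same effect as dividing the noise power by $t$. Hence
\begin{align}\label{eq:scale}
\gamma_k(t\mv{p},\mv{w})=\frac{\gamma_k(\mv{p},\mv{w})}{1-\nu+\nu/t},\qquad
\nu=\nu_k(\mv{p},\mv{w})=\frac{\sigma^2}{\sum_{j\neq k}p_j|\mv{w}^H\mv{h}_j|^2+\sigma^2}.
\end{align}
Here $\nu$ is the share of noise in the interference plus noise. If $\mv{0}\leq\mv{p}\leq\bar{\mv{P}}(\mv{V})$ for some $\mv{V}\in\mathcal{V}$, then (\ref{eq:budget}) and the Cauchy--Schwarz inequality give
\begin{align}\label{eq:c}
c\leq\nu\leq1,\qquad\text{where}\quad
c=\Bigg(1+\frac{\epsilon\tau P_{\rm sum}}{(1-\tau)\sigma^2}\sum_{j=1}^K\|\mv{g}_j\|^2\|\mv{h}_j\|^2\Bigg)^{-1}\in(0,1).
\end{align}

\section{Problem Formulation}\label{sec:problem}

The throughput of user $k$ is $(1-\tau)\log_2(1+\gamma_k(\mv{p},\mv{w}_k))$. For a given $\tau$, maximizing the smallest throughput therefore amounts to
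\begin{align}\label{eq:P}
\mathop{\mathtt{Maximize}}_{\mv{p},\mv{W},\mv{V}}&~~\min_{1\leq k\leq K}\gamma_k(\mv{p},\mv{w}_k)\nonumber\\
\mathtt{Subject\ to}&~~\mv{0}\leq\mv{p}\leq\bar{\mv{P}}(\mv{V}),\quad\mv{V}\in\mathcal{V}.
\end{align}
In \cite{LZC}, $\tau$ is chosen by an outer scalar search, so we keep it fixed from now on.

Problem (\ref{eq:P}) has a continuous objective and a compact feasible set. Its maximum $\gamma^\ast$ is thus attained, and so is the maximum with $\mv{W}$, $\mv{V}$, or both held fixed. We have $\gamma^\ast>0$, because some beam is orthogonal to none of the $\mv{g}_k$. Let $\gamma(\mv{W},\mv{V})$ be the maximum over $\mv{p}$ alone. It is positive exactly when $\mv{w}_k^H\mv{h}_k\neq0$ and $\bar{P}_k(\mv{V})>0$ for all $k$, in which case we call $(\mv{W},\mv{V})$ \emph{admissible}.

\section{Optimal Solution}\label{sec:optimal}

In this section, we recall the spectral form of problem (\ref{eq:P}), describe the two updates of the algorithm, and state the convergence theorem.

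For an admissible pair, define $\mv{X}\in\mathbb{R}^{K\times K}$ and $\mv{y}>\mv{0}$ by
\begin{align*}
X_{kk}=0,\qquad X_{kj}=\frac{|\mv{w}_k^H\mv{h}_j|^2}{|\mv{w}_k^H\mv{h}_k|^2}\quad(j\neq k),\qquad y_k=\frac{\sigma^2}{|\mv{w}_k^H\mv{h}_k|^2},
\end{align*}
so that $\gamma_k(\mv{p},\mv{w}_k)=p_k/[\mv{X}\mv{p}+\mv{y}]_k$.\footnote{The noise vector printed in \cite{LZC} carries an extra factor $1-\tau$, which is absent from the SINR defined there. Keeping that factor amounts to replacing $\sigma^2$ by $(1-\tau)\sigma^2$ throughout, and our proofs hold for every positive noise power.} Set
\begin{align*}
\mv{A}_k=\begin{pmatrix}\mv{X}&\mv{y}\\ \mv{e}_k^T\mv{X}/\bar{P}_k(\mv{V})&y_k/\bar{P}_k(\mv{V})\end{pmatrix},\qquad
F(\mv{W},\mv{V})=\max_{1\leq k\leq K}\rho(\mv{A}_k).
\end{align*}
For other pairs these matrices are undefined, and we put $F=\infty$. The following is \cite[Theorem 4.1]{LZC}.

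\begin{theorem}\label{thm:spectral}
For every admissible pair, $F(\mv{W},\mv{V})=1/\gamma(\mv{W},\mv{V})$. If $k$ maximizes $\rho(\mv{A}_k)$, then $\mv{A}_k$ has exactly one eigenvector of the form $(\mv{p}^T,1)^T$ for the eigenvalue $\rho(\mv{A}_k)$. This $\mv{p}$ satisfies $\mv{0}<\mv{p}\leq\bar{\mv{P}}(\mv{V})$ and gives every user the SINR $\gamma(\mv{W},\mv{V})$.
\end{theorem}
\begin{IEEEproof}
See Appendix \ref{app:spectral}.
\end{IEEEproof}

Problem (\ref{eq:P}) is therefore equivalent to
\begin{align}\label{eq:S}
\mathop{\mathtt{Minimize}}_{\mv{W},\ \mv{V}\in\mathcal{V}}~~F(\mv{W},\mv{V}),
\end{align}
whose optimal value is $\rho^\ast=1/\gamma^\ast$.

First, consider the DL update. It holds $\mv{W}$ fixed, and with it $\mv{X}$ and $\mv{y}$, and solves
\begin{align}\label{eq:DL}
\mathop{\mathtt{Minimize}}_{\mv{S}\succeq\mv{0},\ \mv{q}>\mv{0},\ \theta>0}&~~\theta\nonumber\\
\mathtt{Subject\ to}\quad&~~\mv{X}\mv{q}+\mv{y}\leq\theta\mv{q},\qquad{\rm Tr}(\mv{S})\leq P_{\rm sum},\nonumber\\
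&~~[\mv{X}\mv{q}+\mv{y}]_k\leq\theta\,\frac{\epsilon\tau}{1-\tau}\,\mv{g}_k^H\mv{S}\mv{g}_k,\quad\forall k.
\end{align}
The substitution $q_i=e^{\tilde{q}_i-\tilde{q}_{K+1}}$, $\theta=e^{\tilde{\theta}}$ turns (\ref{eq:DL}) into the convex program of \cite[Proposition 4.1]{LZC}. The beams are read off from a decomposition $\mv{S}=\sum_i\mv{v}_i\mv{v}_i^H$.

\begin{proposition}\label{prop:DL}
The beams obtained from the solutions of (\ref{eq:DL}) are exactly the minimizers of $F(\mv{W},\cdot)$ over $\mathcal{V}$.
\end{proposition}
\begin{IEEEproof}
See Appendix \ref{app:DL}.
\end{IEEEproof}

Next, consider the UL update. It holds $\mv{V}$ fixed and performs SINR balancing with MMSE receivers, for which \cite{LZC} calls the routine of \cite{ZLX08}. Its output is a minimizer $\mv{W}$ of $F(\cdot,\mv{V})$ that consists of the MMSE receivers for the power vector $\mv{p}$ of Theorem \ref{thm:spectral}. In other words,
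\begin{align}\label{eq:UL}
\gamma_k(\mv{p},\mv{w}_k)=\max_{\mv{w}}\gamma_k(\mv{p},\mv{w})=\gamma(\mv{W},\mv{V}),\quad\forall k.
\end{align}
This is the description of the update used in \cite[Appendix C]{LZC}, and as there, both updates are taken to be exact. Table \ref{tab:alg} lists the resulting algorithm.

\begin{table}[htp]
\caption{\textbf{Algorithm I}: The Alternating Algorithm of \cite{LZC} for Problem (\ref{eq:S})}\label{tab:alg}
\hrule\vspace{0.2cm}
\begin{itemize}
\item[a)] Choose any $\mv{V}^{(1)}\in\mathcal{V}$ with $\bar{\mv{P}}(\mv{V}^{(1)})>\mv{0}$, so that the matrices $\mv{A}_k$ can be formed.
\item[b)] For $n=1,2,\ldots$:
\begin{itemize}
\item[1)] apply the UL update to $\mv{V}^{(n)}$ to obtain $\mv{W}^{(n)}$ and $\mv{p}^{(n)}$;
\item[2)] put $\rho^{(n)}=F(\mv{W}^{(n)},\mv{V}^{(n)})$, and stop if $n\geq2$ and $\rho^{(n-1)}-\rho^{(n)}<\varepsilon$;
\item[3)] apply the DL update to $\mv{W}^{(n)}$ to obtain $\mv{V}^{(n+1)}$.
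\end{itemize}
\end{itemize}
\vspace{0.2cm}\hrule
\end{table}

Neither update increases $F$, so every iterate is admissible. We can now state \cite[Theorem 4.2]{LZC} in a quantitative form.

\begin{theorem}\label{thm:main}
From every starting point, the iterates of Algorithm I satisfy
\begin{align}\label{eq:rate}
0\leq\rho^{(n+1)}-\rho^\ast\leq(1-c)\big(\rho^{(n)}-\rho^\ast\big),
\end{align}
with $c$ as in (\ref{eq:c}). If the stopping test is omitted, then $\rho^{(n)}\to\rho^\ast$, and every limit point of $(\mv{W}^{(n)},\mv{V}^{(n)})$ is a global solution of problem (\ref{eq:S}). Moreover, $\mv{p}^{(n)}$ converges to the entrywise least optimal power vector of problem (\ref{eq:P}), and each $\mv{w}_k^{(n)}$ converges up to a phase factor.
\end{theorem}
\begin{IEEEproof}
See Appendix \ref{app:main}.
\end{IEEEproof}

For the energy beams one can only speak of limit points, because the DL update does not determine them uniquely. Rearranging (\ref{eq:rate}) gives $c(\rho^{(n+1)}-\rho^\ast)\leq(1-c)(\rho^{(n)}-\rho^{(n+1)})$. Hence, for any tolerance $\varepsilon>0$, the algorithm stops at a value within $(1-c)\varepsilon/c$ of $\rho^\ast$.

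Last, we return to (\ref{eq:UL}). The next result is not needed for Theorem \ref{thm:main}. It shows, without reference to \cite{ZLX08}, that (\ref{eq:UL}) can always be met, and that for almost all channels every exact UL solver meets it.

\begin{proposition}\label{prop:UL}
Fix $\mv{V}$ with $\bar{\mv{P}}(\mv{V})>\mv{0}$, and consider the maximizers $(\mv{p},\mv{W})$ of problem (\ref{eq:P}) for this $\mv{V}$. Every maximizer of least total power satisfies (\ref{eq:UL}). If $\mv{h}_1,\ldots,\mv{h}_K$ cannot be divided into two nonempty, mutually orthogonal groups, then every maximizer satisfies (\ref{eq:UL}).
\end{proposition}
\begin{IEEEproof}
See Appendix \ref{app:UL}.
\end{IEEEproof}

\section{Numerical Example}\label{sec:example}

In this section, we illustrate the scaling argument and show why the UL update specifies MMSE receivers. Let $K=M=2$, $\mv{h}_k=\mv{g}_k=\mv{e}_k$, $\sigma^2=\epsilon=1$, $\tau=1/2$, and $P_{\rm sum}=4$. The achievable powers are those with $p_1+p_2\leq4$, so $\gamma^\ast=2$ and $\mv{p}^\ast=(2,2)^T$. Start from $\mv{V}^{(1)}=\{\mv{e}_1,\sqrt{3}\mv{e}_2\}$, whose budgets are $1$ and $3$.

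The UL update returns $\mv{w}_k=\mv{e}_k$ and $\mv{p}^{(1)}=(1,1)^T$, with common SINR $1$. The largest multiple of $\mv{p}^{(1)}$ below $\mv{p}^\ast$ is $2\mv{p}^{(1)}$. There is no interference, so $\nu=1$ in (\ref{eq:scale}), and one DL update closes the whole gap.

The receivers $\mv{w}_1=\mv{e}_1$ and $\mv{w}_2=(\mv{e}_1+\mv{e}_2)/\sqrt{2}$ also minimize $F(\cdot,\mv{V}^{(1)})$, but they violate (\ref{eq:UL}). They give the SINRs $p_1$ and $p_2/(p_1+2)$, which both equal $1$ at $\mv{p}=(1,3)^T$ and cannot both exceed $1$ when $p_1+p_2\leq4$. An alternation allowed to pick these receivers could thus remain at half the optimal SINR. So for orthogonal channels, (\ref{eq:UL}) cannot be dropped from the description of the algorithm.

\section{Conclusion}\label{sec:conclusion}

This paper has derived the global convergence theorem of \cite{LZC} from the behavior of the SINR under a common scaling of all powers. A balanced power vector with MMSE receivers can be scaled up by at least the ratio of the optimal SINR to the current SINR while staying within the budgets of the optimal energy beams. Since noise makes up at least a fixed share of each user's interference plus noise, every iteration removes at least that share of the optimality gap.

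\appendix

\subsection{Proof of Theorem \ref{thm:spectral}}\label{app:spectral}

As in \cite{LZC} and \cite{Miretti22}, we test the matrices on a balanced power vector. Write $r=1/\gamma(\mv{W},\mv{V})$ and $\bar{P}_k=\bar{P}_k(\mv{V})$. Among the optimal power vectors for $(\mv{W},\mv{V})$, all of which are positive, let $\mv{p}$ have the least sum. No user has SINR above $1/r$, since its power could then be lowered without harming the others. Thus $\mv{X}\mv{p}+\mv{y}=r\mv{p}$. Also $p_k=\bar{P}_k$ for some $k$, since otherwise scaling $\mv{p}$ up would raise every SINR by (\ref{eq:scale}). For $\mv{z}=(\mv{p}^T,1)^T$ and every $k$, we obtain $\mv{A}_k\mv{z}=r(\mv{p}^T,p_k/\bar{P}_k)^T\leq r\mv{z}$.

Let $\mv{A}_k\mv{x}=\lambda\mv{x}$, with $\mv{x}\neq\mv{0}$ scaled so that $|\mv{x}|\leq\mv{z}$ and $|x_i|=z_i$ for some $i$. Then
\begin{align}\label{eq:chain}
|\lambda|\,|\mv{x}|\leq\mv{A}_k|\mv{x}|\leq\mv{A}_k\mv{z}\leq r\mv{z},
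\end{align}
and row $i$ gives $|\lambda|\leq r$. Since $\mv{A}_k\mv{z}=r\mv{z}$ when $p_k=\bar{P}_k$, it follows that $F(\mv{W},\mv{V})=r$.

Now let $k$ be any index with $\rho(\mv{A}_k)=r$, and take $|\lambda|=r$. Row $i$ of (\ref{eq:chain}) then consists of equalities. The last column of $\mv{A}_k$ is positive, so $|x_{K+1}|=1$. Hence the last row of (\ref{eq:chain}) also consists of equalities, which gives $p_k=\bar{P}_k$ and $\mv{A}_k\mv{z}=r\mv{z}$. If $(\mv{q}^T,1)^T$ were a different eigenvector for $r$, then $s=\max_j|q_j-p_j|/p_j$ would be positive, and $r|\mv{q}-\mv{p}|=|\mv{X}(\mv{q}-\mv{p})|\leq s\mv{X}\mv{p}<sr\mv{p}$. This contradicts the definition of $s$. \hfill$\blacksquare$

\subsection{Proof of Proposition \ref{prop:DL}}\label{app:DL}

The matrices $\mv{S}\succeq\mv{0}$ with ${\rm Tr}(\mv{S})\leq P_{\rm sum}$ are exactly the sums $\sum_i\mv{v}_i\mv{v}_i^H$ with $\mv{V}\in\mathcal{V}$. Fix such a $\mv{V}$. The remaining constraints of (\ref{eq:DL}) read $\mv{X}\mv{q}+\mv{y}\leq\theta\mv{q}$ and $\mv{X}\mv{q}+\mv{y}\leq\theta\bar{\mv{P}}(\mv{V})$. If they hold, then $\mv{p}=(\mv{X}\mv{q}+\mv{y})/\theta$ satisfies $\mv{0}<\mv{p}\leq\bar{\mv{P}}(\mv{V})$ and $\mv{p}\leq\mv{q}$. Hence $\mv{X}\mv{p}+\mv{y}\leq\theta\mv{p}$, and so $\gamma(\mv{W},\mv{V})\geq1/\theta$. Conversely, for an admissible pair they hold with $\theta=1/\gamma(\mv{W},\mv{V})$ and any optimal power vector as $\mv{q}$. The least feasible $\theta$ for this $\mv{V}$ is therefore $F(\mv{W},\mv{V})$. \hfill$\blacksquare$

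\subsection{Proof of Theorem \ref{thm:main}}\label{app:main}

Let $(\mv{p}^\ast,\mv{W}^\ast,\mv{V}^\ast)$ be any solution of problem (\ref{eq:P}). Fix $n$, and write $\mv{p}$, $\mv{W}$, $\rho$ for $\mv{p}^{(n)}$, $\mv{W}^{(n)}$, $\rho^{(n)}$. Both $\mv{p}$ and $\mv{p}^\ast$ are positive. Let
\begin{align*}
t=\min_k\,p_k^\ast/p_k,
\end{align*}
and let user $m$ attain this minimum.

First, we bound $t$ from below. Passing from $\mv{p}^\ast$ to $t\mv{p}$ keeps the power of user $m$ and raises no other power. By (\ref{eq:scale}) and (\ref{eq:UL}), with $\nu=\nu_m(\mv{p},\mv{w}_m^\ast)$,
\begin{align*}
\frac{1}{\rho^\ast}\leq\gamma_m(\mv{p}^\ast,\mv{w}_m^\ast)\leq\gamma_m(t\mv{p},\mv{w}_m^\ast)\leq\frac{1/\rho}{1-\nu+\nu/t}.
\end{align*}
Thus $1-\nu+\nu/t\leq\rho^\ast/\rho\leq1$. The left side is an average of $1$ and $1/t$ with positive weight on $1/t$, so
\begin{align}\label{eq:t}
1/t\leq\rho^\ast/\rho\leq1.
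\end{align}

Next, we use the powers $t\mv{p}$ with the current receivers. By (\ref{eq:scale}), (\ref{eq:UL}), (\ref{eq:t}), and (\ref{eq:c}), with $\nu_k=\nu_k(\mv{p},\mv{w}_k)$,
\begin{align*}
\frac{1}{\gamma_k(t\mv{p},\mv{w}_k)}=(1-\nu_k)\rho+\nu_k\frac{\rho}{t}\leq(1-\nu_k)\rho+\nu_k\rho^\ast\leq(1-c)\rho+c\rho^\ast,\quad\forall k.
\end{align*}
The beams $\mv{V}^\ast$ can supply these powers, because $t\mv{p}\leq\mv{p}^\ast\leq\bar{\mv{P}}(\mv{V}^\ast)$. Since each update minimizes $F=1/\gamma$ over its own variable,
\begin{align*}
\rho^\ast\leq\rho^{(n+1)}\leq F(\mv{W},\mv{V}^{(n+1)})\leq F(\mv{W},\mv{V}^\ast)\leq(1-c)\rho+c\rho^\ast.
\end{align*}
This is (\ref{eq:rate}), and $\rho^{(n)}\to\rho^\ast$ follows.

Last, the triples $(\mv{p}^{(n)},\mv{W}^{(n)},\mv{V}^{(n)})$ lie in the compact feasible set of problem (\ref{eq:P}), and their objective values $1/\rho^{(n)}$ tend to $\gamma^\ast$. Every limit point therefore solves (\ref{eq:P}), and its beams solve (\ref{eq:S}). By (\ref{eq:t}), $\mv{p}^{(n)}\leq\mv{p}^\ast$ for every $n$ and every optimal $\mv{p}^\ast$. So each limit point of $\mv{p}^{(n)}$ is an optimal power vector lying below all the others. There is only one such vector, and hence $\mv{p}^{(n)}$ converges to it. Each $\mv{w}_k^{(n)}$ is parallel to $\mv{R}(\mv{p}^{(n)})^{-1}\mv{h}_k$, and so converges up to phase. \hfill$\blacksquare$

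\subsection{Proof of Proposition \ref{prop:UL}}\label{app:UL}

Let $\gamma>0$ be the maximum for the given $\mv{V}$. For a maximizer $(\mv{p},\mv{W})$, put $J=\{j:\max_{\mv{w}}\gamma_j(\mv{p},\mv{w})>\gamma\}$, so that (\ref{eq:UL}) holds exactly when $J$ is empty. Suppose that $J$ is nonempty. Switch to the MMSE receivers for $\mv{p}$, and then slightly lower the powers of the users in $J$. These users stay above $\gamma$, and no other user's SINR falls. The result is a maximizer of smaller total power, which proves the first claim.

For the second claim, choose a maximizer for which $J$ is largest, and suppose again that $J$ is nonempty. Some user lies outside $J$, since $\gamma$ is the maximum. Write $\mv{R}=\mv{R}(\mv{p})$. We have $\mv{h}_k^H\mv{R}^{-1}\mv{h}_j=0$ for all $k\notin J$ and $j\in J$, since otherwise the operation above would add $k$ to $J$. For $j\in J$, expanding $\mv{h}_j=\mv{R}\mv{R}^{-1}\mv{h}_j$ now gives
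\begin{align*}
\sigma^2\mv{R}^{-1}\mv{h}_j=\mv{h}_j-\sum_{i\in J}p_i\big(\mv{h}_i^H\mv{R}^{-1}\mv{h}_j\big)\mv{h}_i.
\end{align*}
So $\mv{R}^{-1}$ maps $L={\rm span}\{\mv{h}_j:j\in J\}$ into itself, and hence onto itself. Every $\mv{h}_k$ with $k\notin J$ is then orthogonal to $L$, contrary to the hypothesis. \hfill$\blacksquare$

\end{document}
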